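\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[lined,algoruled,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\din}{\mathit{in}}

\title{{\bf Incremental $2$-Edge-Connectivity in Directed Graphs\\ by Path Reversal}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Georgiadis, Italiano and Parotsidis: the
$2$-edge-connected blocks of an $n$-vertex directed graph can be maintained
deterministically under $m$ edge insertions in $O(mn)$ total time. Between
insertions, the data structure can:
\begin{itemize}
\item Decide in $O(1)$ time whether two vertices are $2$-edge-connected and, if
they are not, return in $O(1)$ time an edge whose removal leaves no path from
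one of them to the other.
\item List the blocks in $O(n)$ time.
\end{itemize}
The algorithm keeps three ordinary graph searches per vertex and resumes them as
edges arrive. Two of the three run in a graph in which one fixed path has been
reversed. The only result used without proof is Menger's theorem.
\end{abstract}

\section{Introduction}

An \emph{incremental} graph algorithm receives edges one at a time, and after
each of them it must be able to answer questions about the graph seen so far.
For directed graphs (digraphs), the basic example is reachability. If we keep one
graph search per vertex, and resume it whenever a new edge lets it advance, then
we maintain the transitive closure in $O(mn)$ total time~\cite{Ita86}. In this
paper we show that the same method handles $2$-edge-connectivity.

We begin with the definitions. Let $G=(V,E)$ be a digraph, possibly with
parallel edges; loops play no role and are ignored. A \emph{strongly connected
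component} (\emph{SCC}) of $G$ is a maximal set of mutually reachable vertices.
Distinct vertices $u$ and $v$ are \emph{$2$-edge-connected} if $G$ has two
edge-disjoint paths from $u$ to $v$, and also two from $v$ to $u$. With the
convention that each vertex is $2$-edge-connected to itself, this is an
equivalence relation. Its classes are the \emph{$2$-edge-connected blocks} of
$G$ (recent papers call them components). The paths that join two vertices of a
block may leave the block, but they cannot leave its SCC. A \emph{separating
edge} for $u$ and $v$ is an edge that lies on every path from $u$ to $v$, or on
every path from $v$ to $u$.

\paragraph{Our Results.}
We give a new proof of the main theorem of Georgiadis, Italiano and
Parotsidis~\cite{GIP16}. Namely, we maintain the blocks of an arbitrary digraph
with $n$ vertices in $O(mn)$ total time, where $m\ge 1$ is the final number of
edges. The algorithm is deterministic, does not need to know $m$, and supports
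the same queries with the same worst-case bounds:
\begin{itemize}
\item Decide whether two vertices are $2$-edge-connected, and return a
separating edge if they are not, in $O(1)$ time.
\item List the blocks in $O(n)$ time.
\end{itemize}
The simplification costs memory, about which the theorem makes no claim. Our
algorithm stores a bit for every pair of vertices, whereas the approach
of~\cite{GIP16,GIP18} needs only linear space.

\paragraph{Related Work.}
The blocks of a static digraph can be found in linear time~\cite{GILP15}. The
incremental algorithm of~\cite{GIP16} maintains two dominator trees, their
decompositions along bridges, and the SCCs of a family of auxiliary graphs.
Vertices migrate between the auxiliary graphs, so the proof has to adapt and
reanalyze two incremental SCC algorithms~\cite{BFGT15,HKMST12}. That framework
was extended to $2$-vertex-connectivity in~\cite{GIP18}. Georgiadis, Giannis and
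Italiano~\cite{GGI25} later obtained $O(n^2\log n)$ total time, building on
Gabow's minset poset~\cite{Gab16} and on the framework of~\cite{GIK24}. Their
bound is better than $O(mn)$ for $m=\omega(n\log n)$, and does not imply it for
$m=o(n\log n)$.

\paragraph{Our Techniques.}
Fix a start vertex $s$ in a strongly connected digraph. For each vertex $v$,
consider the smallest set that contains $v$, avoids $s$, and is entered by only
one edge. These sets, together with their counterparts in the reverse digraph,
determine the blocks. Each of them is found by reversing a path from $s$ to $v$
and collecting the vertices that reach $v$. The point is that an insertion never
forces us to change this path. Thus each set is maintained by a single
resumable search, and we need not represent how the sets relate to one another.
When SCCs merge, we keep the searches of the one with the most edges and restart
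all the others. The successive searches of a vertex then have geometrically
increasing sizes, and so they cost $O(m)$ in all.

The ingredients are known, and our contribution is the way they are combined.
The description of connectivity classes by minimum sets that avoid a start
vertex underlies~\cite{GIK24,GGI25,GKKPP26}, and goes back to Gabow's
poset~\cite{Gab16}. Reading such a set off a residual graph is
classical~\cite{FF62,PQ80}, and the static algorithm of~\cite{GKKPP26} computes
these sets by a search from each vertex. Resumed augmenting-path searches are
used for incremental maximum flow in~\cite{GK21}, and for incremental global
minimum cut in~\cite{SXZ26}. Letting a merged SCC inherit the start vertex of
its largest part is an idea from~\cite{GIP16}, where size is measured in
vertices.

\section{Reversed paths and $2$-edge-connected blocks}
\label{sec:tools}

We take $V=\{1,\dots,n\}$. We write $G[C]$ for the subgraph induced by $C$, and
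$H^R$ for the digraph $H$ with all edges reversed. An edge \emph{enters} a vertex
set $X$ if its head is in $X$ and its tail is not. We let $\din_H(X)$ be the
number of edges of $H$ that enter $X$.

\begin{theorem}[Menger; see \cite{FF62}]
\label{thm:menger}
Let $u\ne v$ be vertices of a digraph $H$. There are two edge-disjoint paths from
$u$ to $v$ if and only if $\din_H(X)\ge 2$ for every set $X$ with $v\in X$ and
$u\notin X$.
\end{theorem}

\subsection{Sets entered by one edge}

Let $H$ be strongly connected, with a start vertex $s$. For each vertex $v$, fix
any simple path $P_v$ from $s$ to $v$; if $v=s$, it has no edges. Let $H_v$ be
obtained from $H$ by reversing the edges of $P_v$, and define
\[
M(v)=\{u : u \text{ reaches } v \text{ in } H_v\}.
\]
Let $b(v)$ be the last edge of $P_v$ whose tail is outside $M(v)$, if there is
one. We define $M^R(v)$ and $b^R(v)$ in the same way from $H^R$, using the same
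start vertex and any simple path from $s$ to $v$ in $H^R$. We identify $b^R(v)$
with the corresponding edge of $H$.

\begin{lemma}
\label{lem:M}
Let $v$ be a vertex of $H$.
\begin{itemize}
\item[(i)] If $M(v)\neq V(H)$, then $b(v)$ exists and is the only edge of $H$
that enters $M(v)$.
\item[(ii)] If $v\in X$, $s\notin X$ and $\din_H(X)=1$, then $M(v)\subseteq X$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $X$ be any set containing $v$. If $s\in X$, then $P_v$ enters $X$ as often as
it leaves $X$. Otherwise it enters once more than it leaves. Hence
\begin{equation}
\label{eq:cut}
\din_{H_v}(X)=
\begin{cases}
\din_H(X) & \text{if } s\in X,\\
\din_H(X)-1 & \text{if } s\notin X.
\end{cases}
\end{equation}
In (i), no edge of $H_v$ enters $M(v)$, by the definition of $M(v)$. Some edge of
$H$ does, since $H$ is strongly connected. So \eqref{eq:cut} gives
$s\notin M(v)$ and $\din_H(M(v))=1$. As $P_v$ starts outside $M(v)$ and ends
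inside it, $b(v)$ exists and enters $M(v)$.
In (ii), \eqref{eq:cut} shows that no edge of $H_v$ enters $X$, so no vertex
outside $X$ reaches $v$ in $H_v$.
\end{proof}

\subsection{A test for $2$-edge-connectivity}

\begin{lemma}
\label{lem:test}
Let $u\ne v$ be vertices of $H$. If $u\notin M(v)$, then $b(v)$ lies on every
path from $u$ to $v$. If $v\notin M^R(u)$, then $b^R(u)$ lies on every such path.
If neither holds, then there are two edge-disjoint paths from $u$ to $v$.
\end{lemma}
\begin{proof}
If $u\notin M(v)$, then every path from $u$ to $v$ enters $M(v)$, so it uses
$b(v)$ by Lemma~\ref{lem:M}(i). The second claim is the first one applied to
paths from $v$ to $u$ in $H^R$.

Now suppose that there are no two edge-disjoint paths from $u$ to $v$. By
Theorem~\ref{thm:menger} and strong connectivity, some set $X$ has $v\in X$,
$u\notin X$ and $\din_H(X)=1$. If $s\notin X$, then $M(v)\subseteq X$ by
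Lemma~\ref{lem:M}(ii), so $u\notin M(v)$. If $s\in X$, then $Y=V(H)\setminus X$
contains $u$, avoids $s$, and has $\din_{H^R}(Y)=1$. The same lemma gives
$M^R(u)\subseteq Y$, so $v\notin M^R(u)$.
\end{proof}

In an arbitrary digraph $G$, we choose a start vertex in each SCC $C$, and we
define $M(v)$, $M^R(v)$, $b(v)$ and $b^R(v)$ for $v\in C$ by taking $H=G[C]$.

\begin{corollary}
\label{cor:test}
Two vertices $u\ne v$ are $2$-edge-connected in $G$ if and only if
\begin{equation}
\label{eq:test}
u\in M(v)\cap M^R(v)\quad\text{and}\quad v\in M(u)\cap M^R(u).
\end{equation}
\end{corollary}
\begin{proof}
If $u$ and $v$ lie in different SCCs, then both sides are false. Otherwise all
paths between them stay in their SCC, and we apply Lemma~\ref{lem:test} to
$(u,v)$ and to $(v,u)$.
\end{proof}

\subsection{Incremental search}

We need only the following standard data structure (cf.~\cite{Ita86}), which we
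call a \emph{search to $v$}. The \emph{weight} $w(H)$ of a digraph $H$ is its
number of edges plus one.

\begin{lemma}
\label{lem:search}
Let $H$ be a digraph with vertices in $V$ that undergoes edge insertions, and let
$v$ be one of its vertices. Given two empty arrays of length $n$, we can maintain
the set of vertices that reach $v$ as a bit vector, and finally empty the arrays
again, in total time proportional to the final weight of $H$.
\end{lemma}
\begin{proof}
For each vertex we store a mark and a list of its incoming edges. To \emph{visit}
a vertex, we mark it, go through its incoming edges, and visit each tail that is
still unmarked. At the start we visit $v$. When $(x,y)$ is inserted, we add it to
the list of $y$, and we visit $x$ if $y$ is marked and $x$ is not. Every marked
vertex reaches $v$, and after each update no edge enters the marked set. So the
marked set is correct. No vertex is visited twice, and hence each edge is
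examined at most twice. The only array entries ever written belong to $v$ and to
endpoints of edges, so they can be erased within the same bound.
\end{proof}

\section{The incremental algorithm for strongly connected digraphs}
\label{sec:strong}

Each vertex $v$ has its own structure, consisting of two searches and two stacks.
It is built by \textsf{Initialize} and receives a set $F$ of new edges through
\textsf{Extend}.

\begin{algorithm}[h!]
\DontPrintSemicolon
Empty the previous structure of $v$, if any.\;
Find a simple path $P_v$ from $s$ to $v$ in $H$, and push its edges in order on a stack.\;
Start a search to $v$ in a copy of $H_v$; its marked set is $M(v)$.\;
Pop the stack as long as it has a top edge whose tail is in $M(v)$.\;
Repeat lines 2--4 in $H^R$, with a second search and stack, to obtain $M^R(v)$.\;
\caption{\textsf{Initialize}$(H,s,v)$}
\end{algorithm}

\begin{algorithm}[h!]
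\DontPrintSemicolon
Insert the edges of $F$ into the search for $M(v)$.\;
Pop the stack as long as it has a top edge whose tail is in $M(v)$.\;
Repeat lines 1--2 for $M^R(v)$ and the second stack, with the edges of $F$ reversed.\;
\caption{\textsf{Extend}$(v,F)$}
\end{algorithm}

In the next lemma the graph may gain vertices as well as edges.

\begin{lemma}
\label{lem:phase}
Let $H^0\subsetneq H^1\subsetneq\dots\subsetneq H^k$ be strongly connected
digraphs that contain $s$ and $v$, and let $F_i=E(H^i)\setminus E(H^{i-1})$. After
\textsf{Initialize}$(H^0,s,v)$ and \textsf{Extend}$(v,F_i)$ for $i=1,\dots,k$, the
structure of $v$ holds $M(v)$, $M^R(v)$, $b(v)$ and $b^R(v)$ for $H^k$ with start
vertex $s$. Building, extending and finally emptying this structure takes
$O(w(H^k))$ time in total.
\end{lemma}
\begin{proof}
By symmetry we consider only $M(v)$ and $b(v)$. The path $P_v$ chosen in $H^0$ is
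a simple path from $s$ to $v$ in every $H^i$. With this choice, the edges of
$H^i_v$ are those of $H^{i-1}_v$ together with $F_i$. So by
Lemma~\ref{lem:search}, the search maintains $M(v)$ in $O(w(H^k))$ time. Since
$M(v)$ only grows, the tail of every popped edge stays in $M(v)$. Therefore $b(v)$
is the top of the stack whenever it exists. Finding $P_v$ takes $O(w(H^0))$ time,
each of its edges is popped at most once, and $k<w(H^k)$ because every $F_i$ is
nonempty.
\end{proof}

If $G$ is strongly connected from the outset, we fix $s$, initialize every
vertex, and pass each new edge to every vertex. By Lemma~\ref{lem:phase}, this
keeps the test~\eqref{eq:test} available in $O(mn)$ total time.

\section{The incremental algorithm for general digraphs}
\label{sec:general}

\subsection{The Algorithm}

We may assume that $G$ starts with no edges, since initial edges can be inserted
one by one. Besides the structures of Section~\ref{sec:strong}, we keep:
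\begin{itemize}
\item for each vertex $v$, a search to $v$ in the whole of $G$, whose marked set
we call $A(v)$;
\item the partition into SCCs, with the start vertex and the weight
$w(C)=w(G[C])$ of each SCC $C$;
\item for each vertex $v$, a label $\ell(v)$, equal to the smallest vertex in the
block of $v$.
\end{itemize}
At first each vertex $v$ is an SCC of weight $1$ with start vertex $v$. We have
$A(v)=M(v)=M^R(v)=\{v\}$ and $\ell(v)=v$. Insertions are handled by
\textsf{InsertEdge}, where ``old'' refers to the graph before the insertion.

\begin{algorithm}[h!]
\DontPrintSemicolon
Insert $(x,y)$ into $G$ and into the search for $A(v)$, for every $v$.\;
Let $C=\{v : v\in A(x) \text{ and } x\in A(v)\}$. If $y\notin C$, return.\;
Let $K$ be an old SCC inside $C$ of maximum old weight, and let $s$ be its start vertex.\;
Let $F$ be the set of edges of $G[C]$ that are not in the old $G[K]$.\;
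\lForEach{$v\in K$}{\textsf{Extend}$(v,F)$.}
\lForEach{$v\in C\setminus K$}{\textsf{Initialize}$(G[C],s,v)$.}
Record $C$ as an SCC with start vertex $s$ and weight $w(K)+|F|$.\;
\ForEach{pair $u\ne v$ such that lines 5--6 marked $u$ in $M(v)$ or in $M^R(v)$}{
If \eqref{eq:test} holds, set $\ell(u)=\min\{\ell(u),v\}$ and $\ell(v)=\min\{\ell(v),u\}$.\;
}
\caption{\textsf{InsertEdge}$(x,y)$}
\end{algorithm}

\begin{lemma}
\label{lem:correct}
After each insertion, all of the stored information is correct.
\end{lemma}
\begin{proof}
The sets $A(v)$ are correct by Lemma~\ref{lem:search}, so $C$ is the SCC that now
contains $x$. Every new cycle uses $(x,y)$. Hence $C$ is a union of old SCCs, and
the other SCCs and their induced subgraphs are unchanged. If $y\notin C$, then
there is no new cycle and $G[C]$ is unchanged too, so there is nothing more to do.
Otherwise, $G[C]$ is a strongly connected proper supergraph of the old $G[K]$,
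with the same start vertex. So by Lemma~\ref{lem:phase}, lines 5--6 leave the
structure of every vertex of $C$ correct.

It remains to check the labels. Blocks only grow, and line 9 lowers a label only
to a vertex of the same block. Suppose that $u$ and $v$ become $2$-edge-connected
through this insertion. By Corollary~\ref{cor:test}, one of the four memberships
in~\eqref{eq:test} was false before and is true now. It was marked in lines 5--6,
so line 9 processes the pair. Thus $\ell(v)$ is compared with every vertex that
joins the block of $v$.
\end{proof}

\subsection{Running time}

\begin{lemma}
\label{lem:doubling}
For each vertex $v$, all calls to \textsf{Initialize} and \textsf{Extend} for $v$
take $O(m)$ time in total.
\end{lemma}
\begin{proof}
Divide the history of $v$ into phases, starting a new phase whenever $v$ is
initialized. The \emph{weight} of a phase is the weight of the last SCC that the
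structure of $v$ represents in that phase. By Lemma~\ref{lem:phase}, the cost of
a phase is proportional to its weight.

Suppose that a phase ends at the insertion of $(x,y)$. Then $v$ lay in an old SCC
$K'\ne K$ inside $C$, and the phase has weight $w(K')\le w(K)$. The graph $G[C]$
contains the old edges inside $K$, the old edges inside $K'$, and $(x,y)$. So
\[
w(C)\ \ge\ w(K)+w(K')\ \ge\ 2w(K').
\]
The next phase has weight at least $w(C)$. Hence the weights at least double from
each phase to the next. None exceeds $m+1$, so their sum is at most $2(m+1)$.
\end{proof}

\begin{theorem}
\label{thm:main}
The $2$-edge-connected blocks of an $n$-vertex digraph can be maintained under
edge insertions in $O(mn)$ total time, where $m\ge1$ is the final number of edges.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:correct}, the labels identify the blocks. Line 1 takes $O(mn)$
time in total by Lemma~\ref{lem:search}. Lines 2, 3 and 7 take $O(n)$ time per
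insertion. In line 4, if $C=K$ then $F=\{(x,y)\}$. Otherwise we find $F$ and
$G[C]$ by scanning all edges in $O(m)$ time; this happens at most $n-1$ times,
because the number of SCCs drops. Lines 5--6 take $O(mn)$ time in total by
Lemma~\ref{lem:doubling}. We list the pairs for line 8 as the marks are made, so
lines 8--9 add $O(1)$ time per mark.

Finally, each vertex needs $O(1)$ arrays of length $n$, which are allocated once
and then reused. We set up the three searches of $v$ only when $v$ first becomes
an endpoint of an edge, since until then its three sets equal $\{v\}$. At most
$2m$ vertices are ever set up, so allocation also takes $O(mn)$ time.
\end{proof}

As described, each search holds a copy of its graph, and the space is $O(mn)$. It
drops to $O(m+n^2)$ if the searches share adjacency lists and each one stores
only its marks and its reversed path.

\section{Answering queries}
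\label{sec:queries}

We first consider a query about two vertices $u$ and $v$. They are
$2$-edge-connected exactly when $\ell(u)=\ell(v)$. Suppose that they are not. If
they lie in different SCCs, then $A(u)$ and $A(v)$ show a direction in which no
path exists. We report this direction, and every edge is vacuously a separating
edge. If they lie in the same SCC, then one of the four memberships
in~\eqref{eq:test} fails. After exchanging $u$ and $v$ if necessary, we have
$u\notin M(v)$ or $v\notin M^R(u)$. We return $b(v)$ in the first case and
$b^R(u)$ in the second. By Lemma~\ref{lem:test}, this edge lies on every path
from $u$ to $v$. The query reads $O(1)$ array entries and the top of one stack,
so it takes $O(1)$ time in the worst case.

To list the blocks, we distribute the vertices into $n$ buckets according to their
labels and output the nonempty buckets. This takes $O(n)$ time.

\end{document}
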